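\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\sg}{\mathfrak{s}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{Non-invertibility of the Pestov--Uhlmann equation for the geodesic X-ray transform on simple surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a simple surface, the filtered backprojection of Pestov and Uhlmann takes the geodesic X-ray transform of a function $f$ to $f+W^2f$, where $W$ is a smoothing operator that vanishes in constant curvature. It has been conjectured that $\id+W^2$ is always injective. We disprove this with a real-analytic simple metric on the disk, and we show that the associated Neumann series diverges for an open set of simple metrics. For rotation-invariant metrics we identify the spectrum of $W$ with that of a family of Hankel matrices built from the scattering relation, and the conjecture holds. The counterexamples are small conformal perturbations of an explicit rotation-invariant family near the borderline of simplicity.
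\end{abstract}

\section{Introduction}

A compact Riemannian surface $(M,g)$ is \emph{simple} if it is non-trapping, has strictly convex boundary and has no conjugate points. Let $SM$ be its unit circle bundle, $\partial_+SM$ the set of inward unit vectors at the boundary, and $\tau(x,v)$ the exit time of the geodesic $\gamma_{x,v}$. For $f\in C^\infty(M)$ put
\[
u^f(x,v):=\int_0^{\tau(x,v)}f(\gamma_{x,v}(t))\,dt,\qquad I_0f:=u^f|_{\partial_+SM}.
\]
The geodesic X-ray transform $I_0$ is injective \cite{Muk}, and recent preprints establish this even in the presence of conjugate points \cite{A1,A2}. The basic tool for computing $f$ from $I_0f$ in variable curvature is the formula of Pestov and Uhlmann \cite{PU04}. In the normalization of \cite{MP} it reads
\begin{equation}\label{eq:PU}
f+W^2f=\frac1{8\pi}\,I_\perp^*A_+^*HA_-\,I_0f,\qquad Wf:=(X_\perp u^f)_0 .
\end{equation}
The right-hand side is a filtered backprojection of the data: $A_\pm$ are the even and odd extensions with respect to the scattering relation, $H$ is the fiberwise Hilbert transform, and $I_\perp^*$ is a differentiated backprojection. On the left, $X_\perp$ is the horizontal derivative normal to the geodesic flow and $(\cdot)_0$ is the fiber average. The operator $W$ has a smooth kernel, so \eqref{eq:PU} determines $f$ up to the finite-dimensional space $\ker(\id+W^2)$.

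Whether this space can be nontrivial has, to our knowledge, been open since \cite{PU04}. In constant curvature $W=0$. Krishnan \cite{Kri} proved that $W$ is a contraction when the curvature is nearly constant, so that $f$ is given by a Neumann series. Quantitative versions are due to Guillarmou and Monard \cite{GM} and to Monard and Paternain \cite{MP}, and the series was implemented numerically in \cite{Mo14}. The conjecture that $\id+W^2$ is injective on every simple surface is stated in \cite[\S2]{MP}.

The question also concerns the range of $I_0$. Mishra and Monard \cite{MM}, extending the Euclidean results of \cite{Mo16}, diagonalized the boundary operator $C_-:=\frac12A_-^*H_-A_-$ on disks of constant curvature, where $H_-$ is the restriction of $H$ to odd functions. They showed that $\id+C_-^2$ is then the orthogonal projection onto the range of $I_0$. They single out two directions for further study: general rotation-invariant metrics, and the behavior of the problem as simplicity breaks down. On any simple surface $C_-I_0=I_0W$ (see Lemma \ref{lem:transfer}). The conjecture therefore says that $\id+C_-^2$ never annihilates a nonzero element of the range.

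\paragraph{Main results.} From now on $M$ is the closed unit disk, with polar coordinates $(\rho,\theta)$. We show that the conjecture is false.

\begin{theorem}\label{thm:main}
(1) There are a real-analytic simple metric on $M$ and a nonzero $f\in C^\infty(M)$ such that $f+W^2f=0$.

(2) There is a nonempty $C^\infty$-open set of simple metrics on $M$ for which the spectral radius of $W$ is larger than $1$.
\end{theorem}

In case (1) the data $I_0f$ are nonzero, but their filtered backprojection vanishes, and so does $(\id+C_-^2)I_0f$. In case (2) the partial sums $f-(-W^2)^Nf$ of the Neumann series grow exponentially for every $f$ outside a proper closed subspace of $L^2(M)$.

The examples come from the following family. For $\kappa\in(0,1)$, let $t_0=0$, let $t_1,t_2,t_3$ be the three complex cube roots of $\kappa$, and set
\begin{equation}\label{eq:gk}
g_\kappa:=n_\kappa(\rho)^2d\rho^2+\rho^2d\theta^2,\qquad n_\kappa(\rho):=\frac14\sum_{l=0}^3\frac1{\sqrt{1-K_l\rho^2}},\qquad K_l:=\frac{4t_l}{(1+t_l)^2}.
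\end{equation}
Thus $n_\kappa$ is the average of four constant-curvature profiles, two of which have complex curvature.

\begin{theorem}\label{thm:family}
There are a real function $\varphi\in C^\infty(M)$, supported in any prescribed neighborhood of the origin, and a constant $c>0$ with the following property. For every $\kappa$ close enough to $1$ there is $\delta(\kappa)>0$ such that $e^{2\delta(\kappa)\varphi}g_\kappa$ is simple and $\id+W^2$ is not injective for this metric. Moreover $\delta(\kappa)^2\log\frac1{1-\kappa}\to c$ as $\kappa\to1$.
\end{theorem}

The perturbation is necessary. A rotation-invariant simple disk has a scattering relation of the form $(\beta,\alpha)\mapsto(\beta+\pi+2\sg(\alpha),\pi-\alpha)$ in fan-beam coordinates. Following \cite{MM}, we call $\sg$ its \emph{scattering signature}.

\begin{theorem}\label{thm:radial}
Let $g$ be a simple rotation-invariant metric on $M$, and let $m\ge1$. On functions of the form $e^{-im\theta}f(\rho)$, the nonzero eigenvalues of $iW$ are those of $-\Gamma_m$, where $\Gamma_m$ is the self-adjoint Hankel matrix
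\[
(\Gamma_m)_{jk}=\frac{(-1)^{m+1}}{2\pi}\int_0^{2\pi}e^{-2im\sg(\alpha)}e^{-2i(j+k+1)\alpha}\,d\alpha,\qquad j,k\ge0 .
\]
We have $\|\Gamma_m\|<1$. The spectrum of $W^2$ lies in $(-1,0]$, so the Neumann series converges.
\end{theorem}

In constant curvature $e^{2i\sg}$ is a M\"obius function of $e^{2i\alpha}$ \cite[\S2.2]{MM}, and these matrices vanish. For $g_\kappa$, a block of $-\Gamma_2$ tends entrywise, as $\kappa\to1$, to the generalized Hilbert matrix $(-1)^{j+k}/\pi(j+k+\frac12)$, which has norm $1$ \cite{Ros}. We show that the gap between $1$ and the spectrum is governed by a single explicit boundary function, and is measured by a number $\eps_\kappa\sim\frac\pi2/\log\frac1{1-\kappa}$. A perturbation of size $\delta$ changes this number by $\delta^2$ times a quadratic form in $\varphi$. If the scattering relation preserved the measure $d\beta\,d\alpha$, as it does under rotation invariance, that form would be a square. It preserves $\cos\alpha\,d\beta\,d\alpha$ instead, and the form turns out to be a product of two independent linear forms. It therefore takes negative values. The rest of the work is to make the expansion uniform in $\kappa$. The metrics $g_\kappa$ have regions of positive curvature, and we do not know whether the conjecture holds in nonpositive curvature.

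\paragraph{Outline.} Section \ref{sec:prelim} computes the scattering relation of $g_\kappa$ and transfers $W$ to the boundary. Section \ref{sec:radial} proves Theorem \ref{thm:radial} and describes $(\id-iW)^{-1}$ as $\kappa\to1$. Section \ref{sec:perturb} treats the perturbation and proves Theorems \ref{thm:main} and \ref{thm:family}. Appendix \ref{sec:kernel} records a formula for the kernel of $W$.

\begin{remark}[On notation]
We write $T:=iW$, so that $\id+W^2=(\id-T)(\id+T)$. On $\partial SM$, the product $\ip{\cdot}{\cdot}$ and the norms $\|\cdot\|_q$ refer to the measure $d\beta\,d\alpha/4\pi^2$. We put $z:=e^{2i\alpha}$ and $\check h(\alpha):=h(-\alpha)$. Complex powers are principal values.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Geometric models and their scattering relation}

After rescaling, a simple rotation-invariant metric can be written as $n(\rho)^2d\rho^2+\rho^2d\theta^2$, where $n$ is a smooth positive function of $\rho^2$ with $n(0)=1$. For $\rho>0$ we write a unit vector as $v=-\cos\alpha\,n^{-1}\partial_\rho-\sin\alpha\,\rho^{-1}\partial_\theta$. At $\rho=1$ we put $\beta=\theta$, and $(\beta,\alpha)$ are the fan-beam coordinates. The geodesic vector field is
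\begin{equation}\label{eq:X}
X=-\frac{\cos\alpha}{n}\,\partial_\rho-\frac{\sin\alpha}{\rho}\,\partial_\theta+\frac{\sin\alpha}{n\rho}\,\partial_\alpha ,
\end{equation}
and it conserves $p:=\rho\sin\alpha$. For $p>0$, the polar angle between the deepest point of a geodesic and its points at radius $\rho$ is
\[
\Theta(\rho,p):=\int_p^\rho\frac{p\,n(s)\,ds}{s\sqrt{s^2-p^2}} .
\]
The scattering relation, a smooth involution of $\partial SM$, is therefore
\begin{equation}\label{eq:scat}
\cS(\beta,\alpha)=(\beta+\pi+2\sg(\alpha),\pi-\alpha),\qquad \sg(\alpha)=\tfrac\pi2-\Theta(1,\sin\alpha)\quad(0<\alpha\le\tfrac\pi2),
\end{equation}
where $\sg$ is odd and $\sg(\alpha+\pi)=\sg(\alpha)+\pi$. We set $U:=e^{2i\sg}$.

\begin{lemma}\label{lem:gk}
For $\kappa\in(0,1)$ the metric $g_\kappa$ is real-analytic and simple, and $n_\kappa\ge\frac14$. With $Q:=1+\kappa z^3$,
\begin{equation}\label{eq:U}
\sg(\alpha)=\alpha-\tfrac14\arg Q,\qquad U=z\,(\bar Q/Q)^{1/4}.
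\end{equation}
\end{lemma}

\begin{proof}
The map $t\mapsto K(t):=4t/(1+t)^2$ sends the open unit disk into $\mathbb C\setminus[1,\infty)$. Each summand in \eqref{eq:gk} is thus analytic in $\rho^2\in[0,1]$ and has positive real part. The sum is real, and its first term equals $1$. This proves analyticity and $n_\kappa\ge\frac14$.

For real $t$, the profile $(1-K(t)\rho^2)^{-1/2}$ defines a rescaled copy of the disk of curvature $4t$ studied in \cite{MM}. By \cite[\S2.2]{MM}, its signature is
\[
\sg_t(\alpha)=\tan^{-1}\Big(\frac{1-t}{1+t}\tan\alpha\Big)=\alpha+\frac1{2i}\big(\log(1+t\bar z)-\log(1+tz)\big).
\]
The last expression and the integral in \eqref{eq:scat} are both holomorphic in $t$, so they agree for all complex $|t|<1$. Since $\Theta$ is linear in $n$ and $\prod_l(1+t_lz)=Q$, averaging over $l$ gives \eqref{eq:U}. Equivalently $\sg(\alpha)=\frac14(\alpha+\sg_\kappa(3\alpha))$, so $\sg'>\frac14$.

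The circles $\rho=\mathrm{const}$ are strictly convex and no geodesic is trapped. The unit Jacobi field vanishing at the entry point of a geodesic has length $2\sg'(\alpha)\cos\alpha\neq0$ at the exit point. The number of its zeros is therefore independent of $\alpha\in(-\frac\pi2,\frac\pi2)$, and there are none after the entry point for short geodesics. By Sturm's separation theorem there are no conjugate points.
\end{proof}

\subsection{Holomorphic primitives}

Here $g$ is any simple metric on $M$ for which $\beta$ is arclength on $\partial M$. We use the fiberwise Fourier decomposition $u=\sum_ku_k$ and the splitting $X=\eta_++\eta_-$, $X_\perp=-i(\eta_+-\eta_-)$, where $\eta_\pm$ shifts the degree by $\pm1$; see \cite{PSU}. Let $\Pi_+$ and $\Pi_-$ be the projections onto positive and negative degrees. A function is \emph{holomorphic} if it has no component of negative degree. We shall use three known facts.
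\begin{enumerate}
\item[(a)] Every smooth $\cS$-invariant function on $\partial SM$ is the boundary value of a unique $w\in C^\infty(SM)$ with $Xw=0$ \cite{PU05}.
\item[(b)] For every $k\in C^\infty(M)$ there is $w\in C^\infty(SM)$ with $Xw=0$ and $w_0=k$ \cite{PU05}.
\item[(c)] For every $f\in C^\infty(M)$ there is an odd holomorphic $v\in C^\infty(SM)$ with $Xv=-f$ \cite{SU}.
\end{enumerate}
We call a function $v$ as in (c) a \emph{primitive} of $f$, and $v|_{\partial SM}$ its \emph{trace}. On fiberwise odd functions on $\partial SM$ define
\[
Sh:=h\circ\cS,\qquad \Gamma:=\Pi_+S\,\Pi_+ .
\]
The next lemma restates the commutator argument behind \eqref{eq:PU}.

\begin{lemma}\label{lem:transfer}
Let $v$ be a primitive of $f$ with trace $h$, and let $w$ be the solution of $Xw=0$ with boundary value $(\id+S)h$. Then:

(1) the odd part of $u^f$ is $u=v-\frac12w$, and $X\Pi_\pm u=-\frac12(\id\pm T)f$;

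(2) $\Pi_+w$ is a primitive of $(\id-T)f$, with trace $(\id+\Gamma)h$.
\end{lemma}

\begin{proof}
Both $u$ and $v-\frac12w$ solve $X(\cdot)=-f$ and have $\cS$-odd boundary values. Their difference has a boundary value that is both $\cS$-even and $\cS$-odd, so it vanishes. Since $Xu$ has degree $0$, we have $X\Pi_+u=\eta_-u_1$ and $X\Pi_-u=\eta_+u_{-1}$. Now (1) follows from
\[
f=-\eta_-u_1-\eta_+u_{-1},\qquad Tf=i(X_\perp u)_0=-\eta_-u_1+\eta_+u_{-1},
\]
and (2) follows from $\Pi_+w=2v-2\Pi_+u$.
\end{proof}

Integrating (1) along geodesics, and using $A_-I_0f=2u|_{\partial SM}$, gives the identity $C_-I_0=I_0W$ quoted in the introduction.

We also need a duality formula. Suppose that $\tilde k\in C^\infty(SM)$ has fiber average $k$ and that $X\tilde k$ has degree $-1$. Then $X\tilde k$ is orthogonal to every primitive. If $f$ has a primitive with trace $h$, Green's formula on $SM$ gives
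\begin{equation}\label{eq:green}
\int_Mf\,\bar k\;dVol=2\pi\,\ip{h}{\tilde k\cos\alpha}.
\end{equation}
Such a $\tilde k$ exists for every $k$: take $\tilde k=\sum_{j\ge0}w_{2j}$ with $w$ as in (b). Then $X\tilde k=\eta_-k$.

\section{The operator $W$ on rotation-invariant disks}\label{sec:radial}

\subsection{Reduction to Hankel operators -- Proof of Theorem \ref{thm:radial}}

Let $g$ be simple and rotation-invariant. A function has \emph{mode} $m$ if $\partial_\theta f=-imf$. Let $\cF_m\subset C^\infty(M)$ be the space of such functions, and let $f^{(m)}$ be the component of $f$ of mode $m$. The operator $W$ is real, commutes with rotations and anticommutes with reflections. Hence $T$ preserves each $\cF_m$ and vanishes on $\cF_0$, and $\overline{Tf}=-T\bar f$.

We identify an odd function $e^{-im\beta}h(\alpha)$ on $\partial SM$ with $h$. Let $\cH$ be the space of functions $h\in L^2(\mathbb S^1)$ with $h(\alpha+\pi)=-h(\alpha)$, and let $\cH_\pm:=\Pi_\pm\cH$. By \eqref{eq:scat}, $S$ acts in mode $m$ as the self-adjoint unitary operator
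\[
S_mh=(-1)^{m+1}U^{-m}\check h .
\]
In the basis $e^{i(2j+1)\alpha}$ of $\cH_+$, the operator $\Pi_+S_m\Pi_+$ has the matrix $\Gamma_m$ of Theorem \ref{thm:radial}. It is smoothing because $U$ is smooth.

The following estimate comes from complexifying the direction of the geodesics, a device familiar from Novikov's inversion of the attenuated Radon transform \cite{Nov}.

\begin{lemma}\label{lem:volterra}
Let $u\in C^\infty(SM)$ have mode $m\ge1$, and suppose that $u$ and $Xu$ are both holomorphic. Then on $\partial SM$
\[
|u(\beta,\alpha)|\le\Omega(\alpha)\,\|Xu\|_\infty,\qquad \Omega(\alpha):=\int_0^1\frac{\rho\,n(\rho)\,d\rho}{|\rho^2-\sin^2\alpha|^{1/2}} .
\]
\end{lemma}

\begin{proof}
For $\rho>0$, the functions $u$ and $\sigma:=-Xu$ extend holomorphically to $\operatorname{Im}\alpha>0$. The extensions are bounded by the sup norms on $SM$, and $Xu=-\sigma$ still holds, with $X$ as in \eqref{eq:X}. The sine maps $\{\operatorname{Im}\alpha>0\}/2\pi\mathbb Z$ bijectively onto $\mathbb C\setminus[-1,1]$. Given $p$ in the latter set, we may thus define $\alpha(\rho)$ for $0<\rho\le1$ by $\rho\sin\alpha(\rho)=p$. Along this curve, at fixed $\theta$,
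\[
\frac{du}{d\rho}=\frac{imn\tan\alpha}{\rho}\,u+\frac{n\sigma}{\cos\alpha}.
\]
Here $\operatorname{Im}\tan\alpha>0$, and $\tan\alpha(\rho)\to i$ as $\rho\to0$. So the propagator of this equation from $\rho$ to $1$ has modulus at most $1$, and it tends to $0$ with $\rho$. Since $u$ is bounded,
\[
|u(1,\theta,\alpha(1))|\le\|\sigma\|_\infty\int_0^1\frac{n\,d\rho}{|\cos\alpha(\rho)|}\le\|\sigma\|_\infty\int_0^1\frac{\rho\,n\,d\rho}{|\rho^2-\operatorname{Re}p^2|^{1/2}} .
\]
It remains to let $\alpha(1)$ tend to a real value.
\end{proof}

Let $m\ge1$. Averaging over rotations, we see that each $f\in\cF_m$ has a primitive of mode $m$. By Lemma \ref{lem:volterra} its trace is unique, and we denote it by $Jf\in\cH_+$. Lemma \ref{lem:transfer} gives
\begin{equation}\label{eq:intertwine}
JT=-\Gamma_mJ\qquad\text{on }\cF_m .
\end{equation}
For $k\in\cF_m$, we may choose $\tilde k$ in \eqref{eq:green} of mode $m$. Then Lemma \ref{lem:volterra} applies to $\tilde k-k$, because $X(\tilde k-k)=-\eta_+k$. With $\|k\|_{C^1}:=\sup|k|+\sup|dk|_g$, we obtain
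\begin{equation}\label{eq:Jbounds}
\|Jf\|_3\le C\|f\|_\infty,\qquad\Big|\int_Mf\bar k\,dVol\Big|\le C\|Jf\|_{3/2}\|k\|_{C^1}\qquad(f,k\in\cF_m),
\end{equation}
where $C$ is an absolute multiple of $1+\|\Omega\|_3$.

\begin{proof}[Proof of Theorem \ref{thm:radial}]
Since $\sg-\alpha$ is smooth and $\pi$-periodic, we can write $U=z\bar O/O$, where $O^{\pm1}$ are smooth and extend holomorphically to $|z|<1$. If $\Gamma_mh=\pm h$, then $S_mh=\pm h$ by unitarity. It follows that $z^mO^{-m}h\in\cH_+$ equals $\bar O^{-m}\check h\in\cH_-$ up to sign, so $h=0$. As $\Gamma_m$ is compact and self-adjoint, $\|\Gamma_m\|<1$.

By \eqref{eq:Jbounds}, $J$ is injective on $\cF_m$. Any smooth $h\in\cH_+$ equals $(\id+\Gamma_m)h'$ for a smooth $h'$. If $w$ is the solution of $Xw=0$ with boundary value $(\id+S_m)h'$, then $\Pi_+w$ is a primitive of $-\eta_-w_1\in\cF_m$ with trace $h$. So $J$ is a bijection from $\cF_m$ onto the smooth elements of $\cH_+$. Both $T$ and $\Gamma_m$ are smoothing, and \eqref{eq:intertwine} identifies their nonzero eigenvalues as claimed. Negative modes follow by conjugation. All eigenvalues of the compact operator $T$ thus lie in $(-1,1)$.
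\end{proof}

\subsection{The limit $\kappa\to1$}

For the rest of the article the background metric is $g_\kappa$ with $\frac12\le\kappa<1$. \emph{Constants are independent of $\kappa$ and $m$.}

With $b_l:=\operatorname{Re}K_l^{-1}$ we have $n_\kappa\le C(1+\sum_{l=1}^3|\rho^2-b_l|^{-1/2})$. Consequently
\[
\Omega(\alpha)\le C\Big(1+\sum_{l=1}^3\big|\log|\sin^2\alpha-b_l|\big|\Big),
\]
and $\|\Omega\|_3\le C$. Thus \eqref{eq:Jbounds} holds uniformly. The radius and area of $(M,g_\kappa)$ are uniformly bounded as well.

Let $\be:=e^{-2i\beta}e^{i\alpha}$, which we identify with $e^{i\alpha}$ in mode $2$.

\begin{lemma}\label{lem:coercive}
Let $h\in\cH_+$ and $m\ge1$. Then
\begin{equation}\label{eq:coercive}
\|h\|_{3/2}\le C\|(\id\pm S_m)h\|_2,
\end{equation}
except when $m=2$ and the sign is $+$. In that case $\|h\|_{3/2}\le C\big(\|(\id+S_2)h\|_2+|\ip h\be|\big)$.
\end{lemma}

\begin{proof}
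Write $h=e^{i\alpha}\gamma(z)$ with $\gamma$ in the Hardy space $H^2$, and let $P$ be the projection onto nonnegative powers of $z$. Since $\check U=U^{-1}$,
\[
\|(\id\pm S_m)h\|_2\ge\|\Pi_-S_mh\|_2=\|P(U^m\gamma)\|_2 .
\]
We claim that if $\phi$ is an inner function and $r\in\{-\frac14,0,\frac14,\frac12\}$, then
\begin{equation}\label{eq:toeplitz}
\|\gamma\|_{3/2}\le C\big\|P\big(\phi\,(Q/\bar Q)^r\gamma\big)\big\|_2 .
\end{equation}
For any $F\in L^2$ we have $(\id-P)(\phi F)=(\id-P)(\phi(\id-P)F)$, and hence $\|P(\phi F)\|_2\ge\|PF\|_2$. So we may take $\phi=1$. If $F=P((Q/\bar Q)^r\gamma)$, then $\gamma=Q^{-r}P(\bar Q^rF)$. Now $|Q|$ is comparable to $1-\kappa+\operatorname{dist}(z,\{z^3=-1\})$, and $-\frac32r\in(-1,\frac12)$. Therefore $|Q|^{-3r/2}$ is a Muckenhoupt $A_{3/2}$ weight, uniformly in $\kappa$. By \cite{HMW}, $P$ is uniformly bounded on the corresponding weighted $L^{3/2}$ space. This gives $\|\gamma\|_{3/2}\le C\|F\|_{3/2}$, and \eqref{eq:toeplitz} follows.

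The function $\phi_0:=z^3\bar Q/Q$ is inner, and by \eqref{eq:U}
\[
U=z(Q/\bar Q)^{-1/4},\quad U^3=\phi_0(Q/\bar Q)^{1/4},\quad U^4=z\phi_0,\quad U^6=\phi_0^2(Q/\bar Q)^{1/2}.
\]
Multiplying by powers of $U^4$, we obtain \eqref{eq:coercive} for every $m\neq2$.

For $m=2$ we apply \eqref{eq:toeplitz} to $zU^2=\phi_0(Q/\bar Q)^{1/2}$. We have
\[
\|P(zU^2\gamma)\|_2^2=\|P(U^2\gamma)\|_2^2+|\ip{S_2h}\be|^2,
\]
so $\|h\|_{3/2}\le C(\|(\id\pm S_2)h\|_2+|\ip h\be|)$ for both signs. Finally, the function $w:=e^{i\alpha}(1+\bar z^3)\bar Q^{-1/2}$ is uniformly bounded and satisfies $S_2w=-w$ and $\Pi_+w=\be$. Hence $2\ip h\be=\ip{(\id-S_2)h}{w}$, which removes the last term when the sign is $-$.
\end{proof}

Since $\ip{(\id\pm\Gamma_m)h}h=\frac12\|(\id\pm S_m)h\|_2^2$, H\"older's inequality turns \eqref{eq:coercive} into
\begin{equation}\label{eq:resolvent}
\|(\id\pm\Gamma_m)^{-1}Y\|_{3/2}\le C\|Y\|_3\qquad(Y\in\cH_+),
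\end{equation}
with the same exception. The exceptional case is governed by one explicit function. Let $\cB\subset\partial SM$ be the band $\{|\sin\alpha|\le\frac14\}$. It is $\cS$-invariant and does not meet $\{z^3=-1\}$.

\begin{lemma}\label{lem:state}
Define
\[
\frac1{\eps_\kappa}:=\frac1{2\pi}\int_0^{2\pi}\frac{1-\cos6\alpha}{|Q|}\,d\alpha,\qquad q_\kappa:=\eps_\kappa\frac{1-\bar z^3}{|Q|},\qquad h_\kappa:=e^{i\alpha}Q^{1/2}Pq_\kappa\in\cH_+ ,
\]
and regard $h_\kappa$ as a function of mode $2$. Then
\[
\ip{h_\kappa}\be=1,\qquad(\id+\Gamma_2)h_\kappa=\eps_\kappa\be,\qquad\|h_\kappa\|_{3/2}\le C .
\]
As $\kappa\to1$ we have $\eps_\kappa^{-1}\sim\frac2\pi\log\frac1{1-\kappa}$. Moreover $(\id+S_2)h_\kappa=O(\eps_\kappa)$ and $h_\kappa\to e^{i\alpha}(1+z^3)^{-1/2}$, both in $C^\infty(\cB)$.
\end{lemma}

\begin{proof}
The asymptotics of $\eps_\kappa$ follow from $|Q|^2=(1-\kappa)^2+\kappa|1+z^3|^2$. The function $q_\kappa$ has mean $1$, which gives $\ip{h_\kappa}\be=1$. It is a function of $z^3$ and satisfies $q_\kappa=-\bar z^3\check q_\kappa$. Hence $(\id-P)q_\kappa=-\bar z^3(Pq_\kappa)\check{\ }$, which says that $S_2h_\kappa=e^{i\alpha}Q^{1/2}(\id-P)q_\kappa$. Therefore
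\[
(\id+S_2)h_\kappa=\eps_\kappa e^{i\alpha}(1-\bar z^3)\bar Q^{-1/2}.
\]
This is $O(\eps_\kappa)$ on $\cB$, and its projection on $\cH_+$ is $\eps_\kappa\be$. It follows that $\|(\id+S_2)h_\kappa\|_2^2=2\eps_\kappa$, and Lemma \ref{lem:coercive} bounds $\|h_\kappa\|_{3/2}$.

Finally, $q_\kappa$ is bounded in $L^1$ and tends to $0$, with all derivatives, locally uniformly away from $\{z^3=-1\}$. As a function of $z^3$, it thus converges to the unit mass at $-1$. Since $P$ is pseudolocal, $Pq_\kappa\to(1+z^3)^{-1}$ in $C^\infty(\cB)$.
\end{proof}

\subsection{The resolvent of $T$ at $1$}

Let $\zeta:=e^{i\theta}\exp(-\int_\rho^1n_\kappa(s)\,ds/s)$ be the isothermal coordinate of $g_\kappa$. From \eqref{eq:X} we find $X\bar\zeta^2=-2\rho^{-1}e^{-i\alpha}\bar\zeta^2$ and $X(\rho e^{i\alpha})=-1/n_\kappa$. Hence
\[
v^0:=\rho e^{i\alpha}\bar\zeta^2\quad\text{is a primitive of}\quad s^0:=(2+1/n_\kappa)\,\bar\zeta^2,\qquad Js^0=\be,\qquad\|s^0\|_\infty\le6 .
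\]
Taking $\tilde k=\bar\zeta^2$ in \eqref{eq:green}, we see that the trace $h$ of any primitive of $f$ satisfies
\begin{equation}\label{eq:ell}
\ip h\be=\ell(f):=\frac1\pi\int_Mf\,\zeta^2\,dVol .
\end{equation}
The operator $\id-T$ is invertible by Theorem \ref{thm:radial}. Define
\[
\ell^*(s):=\ip{Js^{(2)}}{h_\kappa},\qquad f^0:=\eps_\kappa(\id-T)^{-1}s^0,\qquad Gs:=(\id-T)^{-1}\big(s-\ell^*(s)s^0\big),
\]
so that
\begin{equation}\label{eq:split}
(\id-T)^{-1}s=Gs+\eps_\kappa^{-1}\ell^*(s)f^0 .
\end{equation}
We measure solutions in the weak norm
\[
\|f\|_*:=\sup\Big\{\Big|\int_Mf\bar k\,dVol\Big|:\ k\in\textstyle\bigcup_m\cF_m,\ \|k\|_{C^1}\le1\Big\}.
\]

\begin{proposition}\label{prop:G}
We have $Jf^0=h_\kappa$, $\ell(f^0)=\ell^*(s^0)=1$ and $\ell\circ G=0$. Moreover
\[
\|f^0\|_*\le C,\qquad|\ell^*(s)|+\|Gs\|_*\le C\|s\|_\infty .
\]
In particular $\ell^*$ and $G$ extend to $C(M)$ with the same bounds.
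\end{proposition}

\begin{proof}
The assertions about $f^0$ and $\ell^*$ follow from \eqref{eq:intertwine}, \eqref{eq:Jbounds}, \eqref{eq:ell} and Lemma \ref{lem:state}. We bound $f=Gs$ mode by mode, using \eqref{eq:Jbounds}. For $m=0$ we have $f^{(0)}=s^{(0)}$. For $m\ge1$,
\[
Jf^{(m)}=(\id+\Gamma_m)^{-1}Js^{(m)}\quad(m\ne2),\qquad J\overline{f^{(-m)}}=(\id-\Gamma_m)^{-1}J\overline{s^{(-m)}},
\]
and \eqref{eq:resolvent} applies to both. In mode $2$, put $Y=Js^{(2)}$ and $h=Jf^{(2)}$. Then $(\id+\Gamma_2)h=Y-\ip Y{h_\kappa}\be$. Pairing with $h_\kappa$ gives $\eps_\kappa\ip h\be=0$, that is, $\ell(f)=0$. Pairing with $h$ then gives $\frac12\|(\id+S_2)h\|_2^2=\ip Yh$. By Lemma \ref{lem:coercive}, $\|h\|_{3/2}\le C\|Y\|_3$.
\end{proof}

\section{Non-invertibility of $\id+W^2$}\label{sec:perturb}

We now consider the metrics
\[
g_{\kappa,\delta}:=e^{2\delta\varphi}g_\kappa,\qquad\varphi=\varphi_1(\rho)\cos\theta,\qquad\varphi_1\in C_c^\infty((0,\rho_0);\mathbb R),
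\]
and attach a subscript $\delta$ to the objects associated with them. Constants may depend on $\varphi$. Put
\[
B_\delta:=e^{2\delta\varphi}\,T_\delta\,e^{-2\delta\varphi}-T .
\]
The following lemma is proved in Section \ref{sec:prooflemma}.

\begin{lemma}\label{lem:B}
If $\rho_0<\frac14$ is small enough, then for every $\varphi$ as above there is $\delta_0>0$ such that the following holds for $\frac12\le\kappa<1$ and $|\delta|\le\delta_0$. The metric $g_{\kappa,\delta}$ is simple, and
\[
\|\partial_\delta^jB_\delta f\|_\infty\le C\|f\|_*,\qquad0\le j\le3 .
\]
The scattering relation $\cS_\delta$ equals $\cS$ where $|\sin\alpha|\ge\rho_0$, and its derivatives in $(\beta,\alpha,\delta)$ are bounded on $\cB$ uniformly in $\kappa$.
\end{lemma}

\subsection{Reduction to a scalar equation}

For a metric $e^{2\lambda}|d\zeta|^2$ with fiber angle $\vartheta$, one has $\eta_+(ae^{i\vartheta})=\partial_\zeta(ae^{-\lambda})e^{2i\vartheta}$ and $\eta_-(ae^{i\vartheta})=e^{-2\lambda}\partial_{\bar\zeta}(ae^\lambda)$; see \cite{PSU}. It follows that $v^\delta:=e^{\delta\varphi}v^0$ is a $g_{\kappa,\delta}$-primitive, with trace $\be$, of $e^{-2\delta\varphi}s^\delta$, where
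\[
s^\delta:=-\eta_-(e^{2\delta\varphi}v^0)=e^{2\delta\varphi}\,\bar\zeta^2\Big(2+\frac{1+\delta\rho\,\partial_\rho\varphi}{n_\kappa}+i\delta\,\partial_\theta\varphi\Big).
\]
This function and its $\delta$-derivatives are uniformly bounded. We use it to set up a Grushin problem \cite{SZ}.

\begin{proposition}\label{prop:grushin}
After decreasing $\delta_0$ independently of $\kappa$, for $|\delta|\le\delta_0$ there is a unique pair $(f_\delta,E(\delta))\in C(M)\times\mathbb C$ such that
\begin{equation}\label{eq:grushin}
(\id-T-B_\delta)f_\delta=E(\delta)\,s^\delta,\qquad\ell(f_\delta)=1 .
\end{equation}
The function $f_\delta(x)$ is smooth in $(x,\delta)$. The function $E$ is smooth and real, $E(0)=\eps_\kappa$, and $|\partial_\delta^jE|\le C$ for $j\le3$.
\end{proposition}

\begin{proof}
Put $\sigma=(\id-T)f_\delta$. By \eqref{eq:split} and Proposition \ref{prop:G}, the system \eqref{eq:grushin} is equivalent to
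\[
f_\delta=f^0+G\sigma,\qquad(\id-B_\delta G)\sigma=B_\delta f^0+Es^\delta,\qquad\ell^*(\sigma)=\eps_\kappa .
\]
Since $B_0=0$, Proposition \ref{prop:G} and Lemma \ref{lem:B} show that $B_\delta G$ has norm at most $C|\delta|$ on $C(M)$. They also show that $B_\delta G$ and $B_\delta f^0$ have three uniformly bounded $\delta$-derivatives. The unique solution is therefore given by
\[
E(\delta)=\frac{\eps_\kappa-\ell^*\big((\id-B_\delta G)^{-1}B_\delta f^0\big)}{\ell^*\big((\id-B_\delta G)^{-1}s^\delta\big)},
\]
where the denominator is $1+O(\delta)$. This gives the bounds on $E$. For fixed $\kappa$ the kernel of $T+B_\delta$ is smooth in all variables, including $\delta$, so $f_\delta$ and $E$ are smooth.

The antilinear involution $\mathcal Cf(\rho,\theta):=\overline{f(\rho,-\theta)}$ commutes with $T+B_\delta$, because $\theta\mapsto-\theta$ is an orientation-reversing isometry of $g_{\kappa,\delta}$. It fixes $s^\delta$, and $\ell(\mathcal Cf)=\overline{\ell(f)}$. By uniqueness, $E$ is real.
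\end{proof}

If $E(\delta)=0$, then $e^{-2\delta\varphi}f_\delta$ is a nonzero element of $\ker(\id-T_\delta)$. To compute $E$, we move to the boundary.

\begin{lemma}\label{lem:boundary}
There is a family $h^\delta$ of odd holomorphic functions on $\partial SM$, smooth in $(\beta,\alpha,\delta)$, such that
\begin{equation}\label{eq:boundary}
(\id+\Gamma_\delta)h^\delta=E(\delta)\,\be,\qquad\ip{h^\delta}\be=1,\qquad h^0=h_\kappa .
\end{equation}
\end{lemma}

\begin{proof}
We work in the metric $g_{\kappa,\delta}$. Let $f=e^{-2\delta\varphi}f_\delta$ and let $u$ be the odd part of $u^f$. By Lemma \ref{lem:transfer}(1) and \eqref{eq:grushin}, the function $v:=\Pi_+u+\frac12E(\delta)v^\delta$ is a primitive of $f$. Let $h^\delta$ be its trace. It is smooth in $\delta$, since $u|_{\partial SM}=\frac12A_-I_0f$ and the metric does not vary near $\partial M$.

Apply Lemma \ref{lem:transfer} to $v$. It gives $\Pi_+w=2v-2\Pi_+u=E(\delta)v^\delta$, and taking traces yields the first equation. Formula \eqref{eq:ell} holds for $g_{\kappa,\delta}$ as well, because $\zeta$ remains isothermal. Thus $\ip{h^\delta}\be=\ell(f_\delta)=1$. Finally $f_0=f^0$, so $h^0=Jf^0=h_\kappa$.
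\end{proof}

\subsection{The second variation}

For $|p|<\frac12$, write $p=\sin\alpha$ with $|\alpha|<\frac\pi6$, and put
\[
\mu(p):=\cos\alpha=\sqrt{1-p^2},\qquad\Lambda(p):=(2\cos3\alpha)^{-1/4}=\big(2\mu(1-4p^2)\big)^{-1/4},
\]
\[
\xi_1:=\frac{\Lambda^3}\mu\Big(2\frac{\Lambda'}\Lambda-\frac{\mu'}\mu\Big),\qquad\xi_2:=\frac{\Lambda^3}\mu\Big(2\frac{\Lambda'}\Lambda-\frac{\mu'}{2\mu}\Big).
\]
On $\partial_+SM$ we use the coordinates $p=\sin\alpha$ and $\psi:=\beta+\sg(\alpha)$. For $p>0$, the deepest point of the geodesic $(\psi,p)$ has polar angle $\psi-\frac\pi2$. Hence, for the metric $g_\kappa$,
\begin{equation}\label{eq:Iphi}
I_0\varphi=\omega_\kappa(p)\sin\psi,\qquad\omega_\kappa(p)=2\int_p^1\varphi_1(\rho)\cos\Theta(\rho,p)\,\frac{\rho\,n_\kappa\,d\rho}{\sqrt{\rho^2-p^2}}\quad(p>0),
\end{equation}
where $\omega_\kappa$ is odd and supported in $|p|<\rho_0$. On $\{\rho\le\frac13\}$ the family $g_\kappa$ extends smoothly to $\kappa=1$. So $\omega_\kappa$ converges in $C^\infty$ to a function $\omega$, given by the same formula with $\kappa=1$.

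\begin{proposition}\label{prop:second}
We have $E'(0)=0$. There is an absolute constant $c_0>0$ such that
\[
\lim_{\kappa\to1}\tfrac12E''(0)=c_0\,L_1(\varphi_1)\,L_2(\varphi_1),\qquad L_j(\varphi_1):=\int\omega\,\xi_j\,dp .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: expansion.} On smooth functions write $S_\delta=S+\delta S'+\delta^2S''+O(\delta^3)$. By Lemma \ref{lem:B}, $S'$ and $S''$ are compositions of $S$ with differential operators whose coefficients are supported in $\cB$ and uniformly bounded in $C^\infty$. The operator $S'$ is linear in $\varphi$, so it shifts modes by $\pm1$. From $S_\delta^2=\id$ we get
\begin{equation}\label{eq:involution}
SS'+S'S=0,\qquad SS''+S''S=-(S')^2 .
\end{equation}
Put $Y:=S'h_\kappa$ and $Y^*:=(S')^*h_\kappa$. These functions are uniformly bounded and supported in $\cB$, and they contain only the modes $1$ and $3$.

Expand $h^\delta=h_\kappa+\delta h'+\delta^2h''+\cdots$ in \eqref{eq:boundary}, and pair with $h_\kappa$. The operator $\Gamma$ is self-adjoint, $(\id+\Gamma)h_\kappa=\eps_\kappa\be$, and $h',h''\perp\be$. Hence
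\[
E'(0)=\ip Y{h_\kappa}=0,\qquad\tfrac12E''(0)=\ip{S''h_\kappa}{h_\kappa}+\ip{h'}{Y^*}.
\]
The first-order equation also gives $h'^{(m)}=-(\id+\Gamma_m)^{-1}\Pi_+Y^{(m)}$ for $m=1,3$. The other modes of $h'$ are orthogonal to $Y^*$.

\emph{Step 2: reduction to a projection.} By Lemma \ref{lem:state}, $Sh_\kappa=-h_\kappa+O(\eps_\kappa)$ in $C^\infty(\cB)$. So \eqref{eq:involution} implies
\[
\ip{S''h_\kappa}{h_\kappa}=\tfrac12\ip Y{Y^*}+O(\eps_\kappa),\qquad\|SY-Y\|_\infty+\|SY^*-Y^*\|_\infty=O(\eps_\kappa).
\]
By \eqref{eq:resolvent} and the boundedness of $\Pi_+$ on $L^3$, we may replace $Y$ and $Y^*$ by their $S$-even parts at a cost $O(\eps_\kappa)$.

Let $\cA_m:=\{w\in\cH_-:S_mw=w\}$, and let $\pi_m$ be the orthogonal projection onto it. If $F\in\cH$ is $S_m$-even and $x:=(\id+\Gamma_m)^{-1}\Pi_+F$, then $F-(\id+S_m)x$ belongs to $\cA_m$, while $(\id+S_m)x\perp\cA_m$. Thus $\pi_mF=F-(\id+S_m)x$. For every $S_m$-even $F^*$ it follows that $\frac12\ip F{F^*}-\ip x{F^*}=\frac12\ip{\pi_mF}{F^*}$. We conclude that
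\begin{equation}\label{eq:projection}
\tfrac12E''(0)=\tfrac12\sum_{m=1,3}\ip{\pi_mY^{(m)}}{Y^{*(m)}}+O(\eps_\kappa).
\end{equation}

\emph{Step 3: the spaces $\cA_m$.} Write $w\in\cH_-$ as $e^{-i\alpha}\bar Q^{-m/4}\gamma(\bar z)$ with $\gamma\in H^2$. By \eqref{eq:U}, the condition $S_mw=w$ reads $\gamma(\bar z)=(-1)^{m+1}z^{1-m}\gamma(z)$. In particular $\gamma$ is a polynomial of degree less than $m$.

Let $m=3$ and $\|w\|_2=1$. Then $\gamma\to0$ as $\kappa\to1$. Otherwise Fatou's lemma would produce a nonzero polynomial $\gamma_\infty$ of degree at most $2$ with $|1+z^3|^{-3/4}\gamma_\infty\in L^2$, and $\gamma_\infty$ would have three zeros. So the unit vectors of $\cA_3$ tend to $0$ uniformly on $\cB$, and the term $m=3$ in \eqref{eq:projection} tends to $0$.

The space $\cA_1$ is spanned by $w_\kappa:=e^{-i\beta}e^{-i\alpha}\bar Q^{-1/4}$, and $\|w_\kappa\|_2^2$ has a finite positive limit. Therefore
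\begin{equation}\label{eq:product}
\tfrac12E''(0)=\frac{\ip{S'h_\kappa}{w_\kappa}\,\ip{S'w_\kappa}{h_\kappa}}{2\|w_\kappa\|_2^2}+o(1).
\end{equation}

\emph{Step 4: the two factors.} Let $d_\delta(\beta,\beta')$ be the boundary distance function. The graph of $\cS_\delta$ over $\partial_+SM$ is $\{p=\partial_\beta d_\delta,\ p'=-\partial_{\beta'}d_\delta\}$, and $\partial_\delta d_\delta|_{\delta=0}=I_0\varphi$. Differentiating in $\delta$, we find $S'=ZS$ on $\partial_+SM$, where $Z$ is the Hamiltonian vector field of $I_0\varphi$. Since $d\beta\wedge dp=d\psi\wedge dp$, formula \eqref{eq:Iphi} gives
\[
Z=\omega_\kappa'(p)\sin\psi\,\partial_\psi-\omega_\kappa(p)\cos\psi\,\partial_p .
\]
On $\cB\cap\partial_+SM$ we have $Q\to2e^{3i\alpha}\cos3\alpha$ and $\sg\to\alpha/4$. Hence, in $C^\infty$,
\[
h_\kappa\to e^{-2i\psi}\Lambda^2,\qquad Sh_\kappa\to-e^{-2i\psi}\Lambda^2,\qquad w_\kappa=Sw_\kappa\to e^{-i\psi}\Lambda .
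\]
All these functions are fiberwise odd, so an integral over $\partial SM$ is twice the integral over $\partial_+SM$. There $d\beta\,d\alpha=\mu^{-1}d\psi\,dp$. Integrating in $\psi$, and then by parts in $p$, we obtain
\begin{align*}
\ip{S'h_\kappa}{w_\kappa}&\to\frac1\pi\int\big(\omega'\Lambda^3+\omega\Lambda^2\Lambda'\big)\frac{dp}\mu=-\frac1\pi\int\omega\,\xi_1\,dp,\\
\ip{S'w_\kappa}{h_\kappa}&\to\frac1{2\pi}\int\big(\omega'\Lambda^3-\omega\Lambda^2\Lambda'\big)\frac{dp}\mu=-\frac1\pi\int\omega\,\xi_2\,dp .
\end{align*}
Inserting these limits in \eqref{eq:product} completes the proof.
\end{proof}

The two factors differ only because of the weight $\mu$, and this is enough.

\begin{lemma}\label{lem:independent}
The real linear forms $L_1$ and $L_2$ are linearly independent on $C_c^\infty((0,\rho_0);\mathbb R)$.
\end{lemma}

\begin{proof}
The functions $\xi_1,\xi_2$ are odd and analytic on $(-\frac12,\frac12)$. They are linearly independent, because $\Lambda'/\Lambda$ has a pole at $p=\frac12$ and $\mu'/\mu$ does not. Let $\xi$ be a nontrivial real combination of them. By \eqref{eq:Iphi}, with $n$ and $\Theta$ taken at $\kappa=1$,
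\[
\int\omega\,\xi\,dp=4\int_0^{\rho_0}\varphi_1(\rho)\Big[\int_0^\rho\frac{\xi(p)\cos\Theta(\rho,p)}{\sqrt{\rho^2-p^2}}\,dp\Big]\rho\,n\,d\rho .
\]
For small $\rho$, the function $\xi$ has a constant sign on $(0,\rho)$. Also $0\le\Theta(\rho,p)\le\frac\pi2-\frac14\arcsin p$, by \eqref{eq:scat} and $\sg'\ge\frac14$. So the bracket is nonzero for small $\rho$, and the integral is nonzero for some $\varphi_1$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:family}}

\begin{proof}[Proof of Theorem \ref{thm:family}]
Take $\rho_0$ as small as desired. By Lemma \ref{lem:independent} we can fix $\varphi_1$ with $c_0L_1(\varphi_1)L_2(\varphi_1)=-1$. Propositions \ref{prop:grushin} and \ref{prop:second} then give
\[
E(\delta)=\eps_\kappa-(1+o(1))\,\delta^2+O(|\delta|^3)\qquad(\kappa\to1),
\]
where $o(1)$ does not depend on $\delta$ and the last term is uniform in $\kappa$. For $\kappa$ close to $1$, set $\delta_1:=2\sqrt{\eps_\kappa}$. Then $\delta_1\le\delta_0$ and $E(\delta_1)<0<E(0)$. So the real function $E$ has a zero $\delta(\kappa)\in(0,\delta_1)$, and any such zero satisfies $\delta(\kappa)^2\sim\eps_\kappa$. At this value, $f=e^{-2\delta\varphi}f_\delta$ is smooth and nonzero, and $T_\delta f=f$. Hence $f+W_\delta^2f=0$.
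\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Keep $\varphi$ and $\delta_1$ as above, and fix $\kappa$ so close to $1$ that also $|E|<1$ on $[0,\delta_1]$. For a simple metric, $T$ is trace class, and it depends continuously on the metric in trace norm (Appendix \ref{sec:kernel}). If the metric is invariant under $\theta\mapsto-\theta$, then $T$ commutes with $\mathcal C$, so $\det(\id-tT)$ is real for real $t$. By Theorem \ref{thm:radial}, $\det(\id-T_0)>0$.

Consider $N_\delta:=\id-T-B_\delta+\ell(\cdot)\,s^\delta$ for $0\le\delta\le\delta_1$, and suppose that $N_\delta f=0$. If $\ell(f)=0$, then $f=0$ by the uniqueness in Proposition \ref{prop:grushin}. If $\ell(f)\ne0$, the same uniqueness gives $E(\delta)=-1$, which is excluded. So $N_\delta$ is invertible. It commutes with $\mathcal C$, so its determinant is real and has a constant sign. Since $N_\delta f_\delta=(1+E)s^\delta$,
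\[
\det(\id-T_\delta)=\det N_\delta\cdot\big(1-\ell(N_\delta^{-1}s^\delta)\big)=\det N_\delta\cdot\frac{E(\delta)}{1+E(\delta)} .
\]
It follows that $\det(\id-T_{\delta_1})<0$.

(1) Approximate $\varphi$ in $C^\infty(M)$ by a real polynomial $\tilde\varphi$ that is invariant under $\theta\mapsto-\theta$. If the approximation is close enough, the real-analytic metrics $e^{2\delta\tilde\varphi}g_\kappa$, $0\le\delta\le\delta_1$, are all simple, and $\det(\id-T)$ is positive at $\delta=0$ and negative at $\delta=\delta_1$. It therefore vanishes for one of these metrics. The corresponding eigenfunction is smooth and satisfies $f+W^2f=0$.

(2) The function $t\mapsto\det(\id-tT_{\delta_1})$ equals $1$ at $t=0$ and is negative at $t=1$. So $T_{\delta_1}$ has a real eigenvalue larger than $1$. Simplicity and the existence of an eigenvalue of modulus larger than $1$ both persist under small perturbations of the metric.
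\end{proof}

\subsection{Proof of Lemma \ref{lem:B}}\label{sec:prooflemma}

The metrics $g_\kappa$ degenerate at the circles $\rho=\frac12$ and $\rho=1$. However, only geodesics passing near the origin are perturbed, and these cross both circles transversally. We use the distance $d(x,y)$, the Jacobi field $b(x,y)$ and the kernel $W(x,y)$ of Appendix \ref{sec:kernel}.

\paragraph{Pairs of points near the origin.} On $\{\rho\le\frac13\}$, the metrics $g_\kappa$ form a smooth family indexed by the compact interval $[\frac12,1]$. Fix $\rho_1\le\frac14$ such that $D:=\{\rho\le\rho_1\}$ is simple for all of them. Let $\rho_0\le\rho_1/4$ and $D_0:=\{\rho\le\rho_0\}$. For small $\delta$, the disk $D$ is also simple for $g_{\kappa,\delta}$. Along a geodesic that leaves $D$, the radius increases until the geodesic exits $M$. So $g_{\kappa,\delta}$ is non-trapping, and geodesics between points of $D$ stay in $D$. By \eqref{eq:kernel2}, all derivatives of $W_\delta(x,y)$ in $(x,y,\delta)$ are uniformly bounded on $D\times D$.

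\paragraph{Geodesics through $D_0$ with an endpoint outside $D$.} Outside $D$ we use the radial arclength $r$ as a coordinate. It is uniformly bounded, and $0<d\rho/dr=1/n_\kappa\le4$. The coordinates of $x$ and $y$ are $(r,\theta)$ and $(r',\theta')$, and their radii are $\rho$ and $\rho'$. Call a function \emph{tame} if every derivative containing at most one $\partial_r$ and at most one $\partial_{r'}$ is bounded uniformly in $\kappa$. There is no restriction on derivatives in the other variables, including $\delta$ and the Cartesian coordinates of a point of $D$.

Let $x\notin D$, and consider the geodesic heading inward from $x$ with Clairaut constant $|p|\le2\rho_0$. It enters $D$ transversally, at the polar angle $\theta-\Theta_1(r,p)$, where
\[
\Theta_1(r,p):=\int_{r(\rho_1)}^r\frac{p\,ds}{\rho(s)\sqrt{\rho(s)^2-p^2}}
\]
is tame. Inside $D$, the flow depends smoothly on its initial data and on $(\kappa,\delta)$ in a compact set. So the position $y$ at time $t$ after entering $D$ is a tame function of $(x,p,t,\delta)$, for as long as $y\in D$. In this range
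\[
b(x,y)=\sqrt{\rho^2-p^2}\;|\partial_py\wedge\partial_ty|_{g_{\kappa,\delta}} .
\]
The geodesic leaves $D$ transversally, with a Clairaut constant $p'$ and at a polar angle $\theta_{\rm out}$ that are tame functions of $(x,p,\delta)$. It then reaches the radius $r'$ at the angle $\theta'=\theta_{\rm out}-\Theta_1(r',p')$, which is again tame. In this range
\[
b(x,y)=\sqrt{\rho^2-p^2}\,\sqrt{\rho'^2-p'^2}\;|\partial_p\theta'| .
\]
Taking $x,y\in\partial M$, and using \eqref{eq:U} on the rest of $\cB$, we obtain the assertion about $\cS_\delta$.

We next bound $b$ from below. Let $N(\rho):=\frac14\sum_l\sqrt{1-K_l\rho^2}$, which is real and at least $\frac14$. We have $(N/\rho)'=-n_\kappa/\rho^2$. So along a diameter of $g_\kappa$, the signed radius and $N$ are the odd and even solutions of the Jacobi equation, and their Wronskian is $1$. If $\delta=0$, $p=0$ and $y$ lies at or beyond the origin, then
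\[
b(x,y)=\rho N(\rho')+\rho'N(\rho)\ge\rho_1/4 .
\]
The two expressions for $b$ above are uniformly Lipschitz in $(p,t,\delta)$. Choosing first $\rho_0$ and then $\delta_0$ small, we obtain
\begin{equation}\label{eq:blower}
b(x,y)\ge\rho_1/8\quad\text{whenever $x\notin D$ and the geodesic segment from $x$ to $y$ meets $D_0$.}
\end{equation}

Now take $x\in\partial M$. The Jacobi field vanishing at $x$ has no further zero before the geodesic meets $D_0$, since $g_\kappa$ is simple. It has none afterwards, by \eqref{eq:blower}. By Sturm's separation theorem, $g_{\kappa,\delta}$ is simple.

By \eqref{eq:blower}, the Jacobians $\partial_py\wedge\partial_ty$ and $\partial_p\theta'$ are bounded away from zero. The implicit function theorem then shows that $p$, $t$ and $p'$ are tame functions of $(x,y,\delta)$. Hence so are $b^{-1}$ and the components of the two end directions of the segment. Since $d$ and $b$ are symmetric, the same holds when $x\in D$ and $y\notin D$. Formula \eqref{eq:kernel} uses one derivative in $x$ and none in $y$. Therefore $\partial_\delta^j\partial_{\theta'}^iW_\delta(x,y)$ and its gradient in $y$ are uniformly bounded on all these pairs.

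\paragraph{Conclusion.} With respect to the area form of $g_\kappa$, the operator $B_\delta$ has the kernel
\[
B_\delta(x,y)=i\big(e^{2\delta\varphi(x)}W_\delta(x,y)-W_0(x,y)\big).
\]
If the $g_\kappa$-segment from $x$ to $y$ misses $D_0$, then it is the segment for every $g_{\kappa,\delta}$, and this kernel vanishes near $(x,y)$. Otherwise the $g_{\kappa,\delta}$-segment meets $D_0$ for every $\delta$, and the bounds above apply. Thus $k:=\partial_\delta^jB_\delta(x,\cdot)$ satisfies $\|k\|_{C^1}+\|\partial_{\theta'}^2k\|_{C^1}\le C$, uniformly in $x$. It follows that
\[
|\partial_\delta^jB_\delta f(x)|\le\|f\|_*\sum_m\|k^{(m)}\|_{C^1}\le C\|f\|_*\sum_m\frac1{1+m^2},
\]
which proves Lemma \ref{lem:B}.\qed

\appendix
\section{The kernel of $W$}\label{sec:kernel}

Let $(M,g)$ be any simple surface, with distance function $d$. Let $b(x,y)$ be the value at $y$ of the solution of the Jacobi equation, along the geodesic from $x$ to $y$, with $b=0$ and $\dot b=1$ at $x$. This function is symmetric in $x$ and $y$. By \cite{PU04}, $W$ has a smooth kernel $W(x,y)$ with respect to $dVol(y)$. We record it in the form used above.

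For a function $u$ on $SM$, one has $(X_\perp u)_0=-\frac1{2\pi}\operatorname{div}\int_{S_xM}v^\perp u\,dv$. In polar coordinates centered at $x$, we have $v=-\nabla_xd$ and $dVol=b\,dt\,dv$. Hence
\[
Wf(x)=\frac1{2\pi}\operatorname{div}_x\int_M\frac{\nabla_x^\perp d(x,y)}{b(x,y)}\,f(y)\,dVol(y).
\]
Since $\nabla_x^\perp d$ is divergence-free, for $x\ne y$ we get
\begin{equation}\label{eq:kernel}
W(x,y)=\frac1{2\pi}\,g\big(\nabla_x^\perp d,\nabla_xb^{-1}\big).
\end{equation}
This depends only on the metric near the geodesic from $x$ to $y$, and it changes sign with the orientation.

If $y=\exp_xw$, then $b/d=j(1)$, where $j''+|w|^2K(\exp_xsw)\,j=0$, $j(0)=0$, $j'(0)=1$, and $K$ is the Gauss curvature. So $b/d-1$ is $d^2$ times a smooth function. Equivalently, $b^{-1}=d^{-1}+d\cdot a$, where $a\in C^\infty(M\times M)$ depends smoothly on $g$. Then \eqref{eq:kernel} becomes
\begin{equation}\label{eq:kernel2}
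W(x,y)=\frac1{4\pi}\,g\big(\nabla_x^\perp d^2,\nabla_xa\big).
\end{equation}
The kernel is therefore smooth on $M\times M$ and depends smoothly on the metric. In particular $W$ is trace class, and it is continuous in $g$ for the trace norm.

\begin{thebibliography}{99}

\bibitem{GM} C. Guillarmou and F. Monard, \emph{Reconstruction formulas for X-ray transforms in negative curvature}, Ann. Inst. Fourier 67 (2017), 1353--1392.

\bibitem{HMW} R. Hunt, B. Muckenhoupt and R. Wheeden, \emph{Weighted norm inequalities for the conjugate function and Hilbert transform}, Trans. Amer. Math. Soc. 176 (1973), 227--251.

\bibitem{Kri} V. P. Krishnan, \emph{On the inversion formulas of Pestov and Uhlmann for the geodesic ray transform}, J. Inverse Ill-Posed Probl. 18 (2010), 401--408.

\bibitem{MM} R. K. Mishra and F. Monard, \emph{Range characterizations and Singular Value Decomposition of the geodesic X-ray transform on disks of constant curvature}, J. Spectr. Theory 11 (2021); arXiv:1906.09389.

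\bibitem{Mo14} F. Monard, \emph{Numerical implementation of geodesic X-ray transforms and their inversion}, SIAM J. Imaging Sci. 7 (2014), 1335--1357.

\bibitem{Mo16} F. Monard, \emph{Efficient tensor tomography in fan-beam coordinates}, Inverse Probl. Imaging 10 (2016), 433--459.

\bibitem{MP} F. Monard and G. P. Paternain, \emph{The geodesic X-ray transform with a $GL(n,\mathbb C)$-connection}, J. Geom. Anal. 30 (2020); arXiv:1610.09571.

\bibitem{Muk} R. G. Mukhometov, \emph{The reconstruction problem of a two-dimensional Riemannian metric, and integral geometry}, Dokl. Akad. Nauk SSSR 232 (1977), 32--35.

\bibitem{Nov} R. G. Novikov, \emph{An inversion formula for the attenuated X-ray transformation}, Ark. Mat. 40 (2002), 145--167.

\bibitem{PSU} G. P. Paternain, M. Salo and G. Uhlmann, \emph{Geometric Inverse Problems, with Emphasis on Two Dimensions}, Cambridge University Press, 2023.

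\bibitem{PU04} L. Pestov and G. Uhlmann, \emph{On characterization of the range and inversion formulas for the geodesic X-ray transform}, Int. Math. Res. Not. 2004, no. 80, 4331--4347.

\bibitem{PU05} L. Pestov and G. Uhlmann, \emph{Two dimensional compact simple Riemannian manifolds are boundary distance rigid}, Ann. of Math. 161 (2005), 1093--1110.

\bibitem{Ros} M. Rosenblum, \emph{On the Hilbert matrix, II}, Proc. Amer. Math. Soc. 9 (1958), 581--585.

\bibitem{SU} M. Salo and G. Uhlmann, \emph{The attenuated ray transform on simple surfaces}, J. Differential Geom. 88 (2011), 161--187.

\bibitem{SZ} J. Sj\"ostrand and M. Zworski, \emph{Elementary linear algebra for advanced spectral problems}, Ann. Inst. Fourier 57 (2007), 2095--2141.

\bibitem{A1} \emph{Tensor tomography from two local theorems}, preprint, arXiv:2612.35865.

\bibitem{A2} \emph{Local and global lens rigidity and tensor tomography on Riemannian surfaces}, preprint, arXiv:2612.40316.

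\end{thebibliography}

\end{document}
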